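\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\overline M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\BM}{\mathrm{BM}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmquote}{Theorem}
\renewcommand{\thethmquote}{\Alph{thmquote}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Homology and Chow groups of the modular compactifications of $M_{0,n}$: the exact range of comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

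\begin{abstract}
Ceyhan showed that the Chow groups and the homology groups of a moduli space of weighted pointed stable curves of genus zero coincide, and presented them by strata. We determine how far this extends to arbitrary modular compactifications $X$ of $M_{0,n}$. At a prime $p$, an explicit complex of strata computes $H_i(X)$ for all $i<2p$, and $A_k(X)$ is a direct summand of $H_{2k}(X)$ for $k<p$. Our main result is that this range is optimal for every prime: for all $k\geq p$ there is a projective $X$ carrying a nonzero $p$-torsion class in $A_k(X)$ which is homologous to zero.
\end{abstract}

\section{Introduction}

The space $M_{0,n}$ has many compactifications which are again moduli spaces of pointed curves. Hassett \cite{has} constructed a family of them by giving weights to the marked points. Smyth \cite{smy} classified all of them, and many arise as GIT quotients \cite{gjm}. Unlike Hassett's spaces, they are in general singular.

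The Chow and homology groups of $\M_{0,n}$ were computed by Keel \cite{ke} and Kontsevich--Manin \cite{km}. Ceyhan \cite{cey} extended their results to all Hassett spaces: the odd homology vanishes, and $A_k=H_{2k}$ is generated by the strata subject to the WDVV relations. Newman \cite{new} recently presented the Chow rings of the smooth modular compactifications, and showed that their cycle maps are isomorphisms. For singular spaces with a stratification of this kind, Totaro \cite{to2} identified the rational Chow groups with the lowest weight part of rational homology.

This note treats every modular compactification $X$ with integer coefficients. The strata of $X$ define an explicit complex with homology groups $E^2_{d,q}$, and $E^2_{k,k}$ is the group of strata modulo WDVV relations. Theorem \ref{thm_hom} gives $A_k(X)=E^2_{k,k}$ and
\[
H_i(X)\otimes\Z_p\;\cong\bigoplus_{d+q=i}E^2_{d,q}\otimes\Z_p
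\qquad\text{for } i<2p .
\]
One would like to drop the condition on $p$, or at least to know that the cycle map $\cl:A_k(X)\to H_{2k}(X)$ is injective. Theorem \ref{thm_ker}, the main result, shows that both statements are false for every pair $p\leq k$, even for projective $X$. The kernel can contain elements of arbitrarily large $p$-power order. Thus the WDVV relations give all homological relations between $k$-dimensional strata, at $p$ and for all $X$, if and only if $p>k$.

Theorem \ref{thm_hom} adapts known methods. The complex is the one Getzler \cite{ge} studied for $\M_{0,n}$, and weights modulo $p-1$ were used by Weber \cite{we} for toric varieties and by Cirici--Horel \cite{ch} for operads. The counterexamples need a different idea. As in the examples of Atiyah--Hirzebruch and Totaro (see \cite{to1}), the torsion comes from a classifying space, although the curves here have no automorphisms. We use curves with $p$ large tails at the vertices of a regular polygon. By passing marked points from one tail to another, one can permute the tails, so this locus approximates $B\mu_p$.

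All spaces are defined over $\Q$. Chow groups are taken over $\C$, and homology is that of the complex points, with integer coefficients unless others are shown.

\medskip
\noindent{\bf Plan of this paper:} Section \ref{s_mod} recalls the modular compactifications, and Section \ref{s_str} describes their strata. Section \ref{s_hom} studies the spectral sequence of the stratification and a family of linear forms on the Chow groups. Section \ref{s_con} contains the constructions behind the counterexamples. The theorems are stated and proved in Section \ref{s_main}.

\section{Modular compactifications of $M_{0,n}$}
\label{s_mod}

\subsection{Stable curves}

Let $\Omega$ be a set of $n\geq3$ markings, and write $M_\Omega\subset\M_\Omega$ for $M_{0,n}\subset\M_{0,n}$. A stable tree $T$ gives an open stratum $\prod_v M_v$ and a closed stratum $\prod_v\M_v$. Four flags at one vertex define a cross-ratio function on the open stratum. Its divisor on the closed stratum is a {\it WDVV relation}.

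\begin{thmquote}[\cite{ke,km,cey}]
\label{q_keel}
The group $A_k(\M_\Omega)$ is generated by the closed strata of dimension $k$, subject only to the WDVV relations. It is free, the cycle map is an isomorphism, and the odd homology vanishes. The Chow groups of a product of such spaces are generated by the products of strata.
\end{thmquote}

\subsection{The moduli problem}

The branches at a vertex $v$ define a partition $P_v$ of $\Omega$ into at least three blocks. An {\it extremal assignment} is a set $Z$ of such partitions satisfying two conditions:
\begin{itemize}
\item the partition into singletons is not in $Z$;
\item if contracting an edge merges $v$ and $v'$ into $v''$, then $P_{v''}\in Z$ if and only if $P_v,P_{v'}\in Z$.
\end{itemize}
We write $v\in Z$ for $P_v\in Z$. Smyth assigns vertices rather than partitions; contracting the branches at a vertex shows that the two definitions agree. A {\it $Z$-stable curve} is obtained from a stable curve by contracting the components in $Z$, keeping arithmetic genus zero.

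\begin{thmquote}[{\cite[Theorems 1.9 and 1.21]{smy}, \cite[\S3]{msax}}]
The $Z$-stable curves have a proper moduli algebraic space, and every modular compactification of $M_\Omega$ is of this form. Contraction defines a birational morphism with connected fibers from $\M_\Omega$ to this space.
\end{thmquote}

In characteristic zero, a finite bijective morphism preserves Chow groups, homology and \'etale cohomology, and we identify its source and target. Since the fibers above are connected, this applies to the normalization of the moduli space. As in \cite[\S10]{msax}, we work with the normalization. We denote it by $X_Z$, and the contraction by $f:\M_\Omega\to X_Z$. A morphism on $\M_\Omega$ which is constant on the fibers of $f$ descends to $X_Z$.

\subsection{Projective examples}

Let $\lambda:\Omega\to(0,1)\cap\Q$ and put $\lambda(A)=\sum_{y\in A}\lambda(y)$. Assume that $\lambda(\Omega)=d+1$ is an integer $\geq2$, and that $\lambda(A)\notin\Z$ for $\emptyset\neq A\subsetneq\Omega$. Writing $\fr$ for the fractional part, set
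\[
Z_\lambda=\Big\{P:\sum_{A\in P}\lfloor\lambda(A)\rfloor=d\Big\}
=\Big\{P:\sum_{A\in P}\fr\lambda(A)=1\Big\}.
\]

\begin{thmquote}[{\cite[\S3 and \S5]{gjm}}]
\label{q_gjm}
The set $Z_\lambda$ is an extremal assignment, and $X_{Z_\lambda}$ is projective.
\end{thmquote}

In the notation of \cite{gjm}, this is the quotient $U_{d,n}/\!\!/\mathrm{SL}(d+1)$ for a linearization $(\gamma,\vec c\,)$ close to $(0,\lambda)$. We call $Z$ {\it polarized} if it is the intersection of a nonempty family of assignments $Z_\lambda$. Such an intersection is again an extremal assignment.

\section{Stratification of $X_Z$}
\label{s_str}

\subsection{The strata}

Call a tree $T$ {\it reduced} if no two adjacent vertices lie in $Z$. For such a tree put
\[
S_T=\prod_{v\notin Z}M_v,\qquad \overline S_T=\prod_{v\notin Z}\M_v,\qquad F_T=\prod_{v\in Z}\M_v .
\]

\begin{prop}
\label{p_str}
The space $X_Z$ is the disjoint union of the locally closed strata $S_T$, for $T$ reduced, and $f^{-1}(S_T)=S_T\times F_T$. On $\overline S_T\times F_T$ the map $f$ factors through $\overline S_T$, and it sends $\overline S_T\setminus S_T$ into strata of smaller dimension.
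\end{prop}

\begin{proof}
Singularities of genus zero have no moduli. So the contraction of a stable curve remembers exactly the partitions $P_v$ and the points of $M_v$ for $v\notin Z$. Contracting all edges between vertices of $Z$ gives a reduced tree $T$. These partitions determine $T$, since every edge of $T$ has an end outside $Z$. This gives the decomposition and the fibers. The factorization follows by continuity. A boundary stratum of $\overline S_T$ maps onto a stratum of at most its own dimension, and hence $S_T$ is open in the image of $\overline S_T$.
\end{proof}

A closed stratum of $\M_\Omega$ is {\it contracted} if its tree has a vertex in $Z$ of valency at least four. Every other closed stratum maps birationally onto the closure of a stratum of $X_Z$.

\begin{exa}
Let $n=8$ and let $Z$ consist of the partitions without singletons. Then $f$ collapses $105$ disjoint lines to points, one for each partition into four pairs. Hence $H_3(X_Z)$ is the kernel of a map $\Z^{105}\to H_2(\M_{0,8})=\Z^{99}$, and it is not zero.
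\end{exa}

\subsection{Projectivity and products}

\begin{lem}
\label{l_prod}
If $Z$ is polarized, then $X_Z$ is projective. If $Z$ and $Z'$ are polarized, then $X_Z\times X_{Z'}$ is an algebraic retract of $X_{Z''}$ for some polarized $Z''$.
\end{lem}

\begin{proof}
Write $Z=\bigcap Z_\lambda$. Suppose that a curve in $\M_\Omega$ is contracted in every $X_{Z_\lambda}$. In the open stratum containing its generic point, only the moduli of vertices lying in every $Z_\lambda$ vary along the curve. So $f$ contracts it. Therefore $X_Z\to\prod X_{Z_\lambda}$ is finite, and Theorem \ref{q_gjm} applies.

For the second claim, arrange that $\Omega\cap\Omega'=\{y\}$. Extend each $\lambda$ to $\Omega\cup\Omega'$ by moving a very small weight from $y$ to each new marking, and do the same for $Z'$. The resulting intersection $Z''$ consists of the partitions whose restriction to $\Omega$ lies in $Z$ or has at most two blocks, and likewise for $\Omega'$. Glue two curves, at their markings $y$, to a line carrying $y$. This map $\M_\Omega\times\M_{\Omega'}\to\M_{\Omega\cup\Omega'}$ is a section of the pair of forgetful maps. By Proposition \ref{p_str}, all of these maps descend.
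\end{proof}

Note that $\PP^1=X_{Z_\lambda}$ for $\lambda=(\frac15,\frac35,\frac35,\frac35)$.

\section{Homology of the strata}
\label{s_hom}

In this section $X=X_Z$ is arbitrary.

\subsection{The spectral sequence}

Filtering $X$ by the dimension of the strata gives a spectral sequence
\[
E^1_{d,q}=\bigoplus_{\dim S=d}H^{\BM}_{d+q}(S)=\bigoplus_{\dim S=d}H^{d-q}(S)\ \Longrightarrow\ H_{d+q}(X),
\]
with $d^r:E^r_{d,q}\to E^r_{d-r,q+r-1}$. Each $S$ is the complement of a hyperplane arrangement. Its cohomology is free, vanishes above degree $d$, and is generated as a ring by the logarithmic differentials of the cross-ratios \cite{os}. In particular $E^1_{d,q}=0$ unless $0\leq q\leq d$.

The differential $d^1$ is the sum of the residues along the boundary divisors of $\overline S_T$, omitting those whose image in $X$ has smaller dimension. So the groups $E^2_{d,q}$ are explicitly determined by $Z$. In particular, $E^2_{k,k}$ is the free group on the $k$-dimensional strata of $X$ modulo the pushforwards of the WDVV relations.

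For a prime $p$, the group $H^{\BM}_*\otimes\Z_p$ is dual to $H^*_c(-;\Q_p/\Z_p)$. By comparison with \'etale cohomology, it carries an action of $\operatorname{Gal}(\overline\Q/\Q)$. This action commutes with proper pushforwards and localization sequences defined over $\Q$. Let $\chi$ be the cyclotomic character, which maps onto $\Z_p^\times$. The cross-ratios are units defined over $\Q$, so the Galois group acts on $H^{\BM}_{d+q}(S)\otimes\Z_p$ by $\chi^q$. We call $q$ the {\it weight}.

\begin{lem}
\label{l_zero}
We have $E^2_{d,0}=0$ for $d>0$.
\end{lem}

\begin{proof}
Write $K(X)$ for the complex $E^1_{*,0}$. A forgetful map induces $K(\M_{0,n+1})\to K(\M_{0,n})$. Filter both complexes by the dimension of the strata of $\M_{0,n}$. Let $S$ be such a stratum, of dimension $d$, and put $L=H^{\BM}_d(S)$.

Over $S$ there is one copy of $S$ for each node or marking, and one stratum $C_v$ for each component. Here $C_v$ is $S\times\A^1$ minus disjoint sections. Since $H^{\BM}_j(S\times\A^1)=0$ for $j\leq d+1$, the boundary map identifies $H^{\BM}_{d+1}(C_v)$ with the vectors of sum zero in $L^{\{\text{flags at }v\}}$. The incidence graph of components and special points is a tree, so
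\[
0\to\bigoplus_vH^{\BM}_{d+1}(C_v)\to L^{\{\text{special points}\}}\to L\to0
\]
is exact. Hence the map of complexes is a quasi-isomorphism, and $K(\M_{0,n})\simeq\Z$ by induction.

Now filter $f_*:K(\M_\Omega)\to K(X)$ by the dimension of the strata of $X$. The piece over $S=S_T$ is $L\otimes K(F_T)\to L$, which is a quasi-isomorphism by the K\"unneth formula.
\end{proof}

\subsection{Relations between strata}

\begin{lem}
\label{l_chow}
The map $f_*:A_k(\M_\Omega)\to A_k(X)$ is onto, and its kernel is generated by the contracted strata. The same holds for a product of such maps.
\end{lem}

\begin{proof}
By Proposition \ref{p_str}, every subvariety of $X$ is the birational image of a subvariety of $\M_\Omega$. So cycles and rational equivalences lift, and a class in the kernel is represented by a cycle $z$ with $f_*z=0$ as a cycle.

Let $z_T$ be the part of $z$ whose generic points lie in $S_T\times F_T$. It is a cycle on $\overline S_T\times F_T$ with zero pushforward to $\overline S_T$. By Theorem \ref{q_keel}, it is equivalent to $z'\times[\mathrm{pt}]$ plus a combination of contracted strata. Pushing forward gives $z'=0$. The proof for products is the same.
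\end{proof}

\subsection{Linear forms on the Chow groups}

Fix a marking $0\in\Omega$. The blocks of a partition which do not contain $0$ are its {\it children}. For $U\subset\Omega\setminus0$, let $h_U$ be the pullback of the cotangent class $\psi_0$ from $\M_{U\cup0}$, with $h_U=0$ if $|U|\leq2$. These are the generators used in \cite{ehkr}. The standard formula
\begin{equation}
\label{e_psi}
h_U=\psi_0-\sum_{U\subset A\subsetneq\Omega\setminus0}D_A\qquad(|U|\geq2)
\end{equation}
expresses them by the boundary divisors $D_A$. By M\"obius inversion they generate $\operatorname{Pic}\M_\Omega$.

Let $\varphi$ be a function from the subsets of $\Omega\setminus0$ to an abelian group. Write $\varphi(A)=\sum_{U\subset A}a_U$, and for $k\geq1$ define
\[
c_\varphi(z)=\sum_Ua_U\int_zh_U^k,\qquad z\in A_k(\M_\Omega).
\]

\begin{lem}
\label{l_form}
The form $c_\varphi$ vanishes on a $k$-dimensional stratum unless exactly one vertex has valency above three. If that vertex has children $A_1,\dots,A_{k+2}$ and $A_I=\bigcup_{i\in I}A_i$, then the value is
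\[
\sum_{I\subset\{1,\dots,k+2\}}(-1)^{k-|I|}\varphi(A_I).
\]
Hence $c_\varphi$ descends to $A_k(X)$ if, for each partition in $Z$, the function $I\mapsto\varphi(A_I)$ is a polynomial of degree at most $k+1$ in the indicator vector of $I$.
\end{lem}

\begin{proof}
Let $v$ be the vertex where the paths from the elements of $U$ to $0$ all first meet, and let $I$ index its children which meet $U$. On the stratum, $h_U$ is the pullback of a cotangent class from $\M_{I\cup0}$. This space has dimension at most $\dim\M_v\leq k$. So the integral of $h_U^k$ is $1$ if both inequalities are equalities, and $0$ otherwise. Thus the value of $c_\varphi$ is the sum of the $a_U$ over the sets $U\subset\bigcup A_i$ meeting every $A_i$. Inclusion--exclusion gives the formula, and Lemma \ref{l_chow} gives the last claim.
\end{proof}

\section{Curves with $p$ tails}
\label{s_con}

Fix a prime $p$ and put $m=2p+2$. Let $E$ be a set of $(p+1)m-1$ markings containing $0$. For any $\Omega\supset E$ and $A\subset\Omega$ set
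\[
\deg A=\Big\lfloor\frac{|A\cap E|}{m}\Big\rfloor,\qquad
Z_{\deg}=\Big\{P:\sum_{A\in P}\deg A=p\Big\},\qquad
\varphi_0(A)=\binom{\deg A}{p}.
\]
Thus $\varphi_0(A)$ is $1$ if $|A\cap E|\geq pm$, and $0$ otherwise. We have $Z_{\deg}=Z_\lambda$, where $\lambda$ has total $p+1$, is constant on $E$, and is very small elsewhere. This follows from $(p+1)j/|E|=j/m+j/(m|E|)$.

The function $\deg$ is superadditive and $\deg\Omega=p$. So it is additive on the unions of blocks of any $P\in Z_{\deg}$, and there $\varphi_0$ is a polynomial of degree at most $p$. Lemma \ref{l_form} now gives the following.

\begin{lem}
\label{l_desc}
Let $Z\subset Z_{\deg}$, and let $u$ be additive on the unions of children of each $P\in Z$. Then $c_{u\varphi_0}$ descends to $A_p(X_Z)$. \qed
\end{lem}

Let $Y_j$ be the space $X_{Z_{\deg}}$ for $\Omega=E\cup\{x_1,\dots,x_j\}$, and write $x=x_1$ when $j=1$. A component which becomes unstable when the $x_i$ are forgotten lies in $Z_{\deg}$. For the other components, membership does not depend on the $x_i$. Hence a point of $Y_j$ is a curve of $Y_0$ with $j$ arbitrary points on it. That is, $Y_j$ is the $j$-th fiber power of the universal curve over $Y_0$.

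Let $e:Y_1\to Y_1$ move $x$ to the marking $0$. Let $c_0:A_p(Y_1)\to\Z$ be the form of Lemma \ref{l_desc} for $u(A)=|A\cap\{x\}|$.

\subsection{A cycle which is divisible only in homology}

\begin{prop}
\label{p_div}
There is $\alpha\in A_p(Y_1)$ such that
\[
c_0(\alpha)\equiv1\pmod p,\qquad e_*\alpha=0,\qquad \cl(\alpha)\in pH_{2p}(Y_1).
\]
\end{prop}

\begin{proof}
{\bf Step 1.} Let $D\subset\C$ be the closed unit disc. Take integers $m_\zeta\geq0$, for $\zeta\in\mu_p$, with sum $l-s$ and $s\geq0$. Let $W\subset D^l$ be the set of points having at least $m_\zeta$ coordinates equal to $\zeta$, for every $\zeta$. It is nonempty, and we claim that $\widetilde H_i(W)=0$ for $i<s$.

This is clear if $s=0$ or if all $m_\zeta$ vanish. Otherwise
\[
W=(W'\times D)\cup\bigcup_{m_\zeta>0}W_\zeta\times\{\zeta\},\qquad W'\subset W_\zeta\subset D^{l-1}.
\]
Here $W'$ is defined by the same integers, and $W_\zeta$ by lowering $m_\zeta$ by one. Their parameters are $s-1$ and $s$ respectively. The union of $W'\times D$ with the first $W_\zeta$ deformation retracts onto $W_\zeta$, and each further $W_\zeta$ is attached along $W'$. The claim follows from Mayer--Vietoris and induction on $l$.

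From now on take all $m_\zeta=m$ and index the coordinates by $E\setminus0$, so that $s=2p$. The group $\mu_p$ acts freely on $W$ by scalars. By the claim, $H^{2p}(B\mu_p;\F_p)\to H^{2p}(W/\mu_p;\F_p)$ is injective.

\medskip
{\bf Step 2.} Let $\kappa:\M_E\to\PP(\C^{E\setminus0}/\C)$ be Kapranov's birational morphism \cite{kap}. It records the positions of the markings on the component carrying $0$, which is placed at infinity. It satisfies $\kappa^*c_1(\cO(1))=\psi_0$.

The values taken at least $m$ times by a point of $W$ are exactly the elements of $\mu_p$. An affine map preserving $\mu_p$ is a rotation by an element of $\mu_p$. So $W/\mu_p$ embeds in the projective space, and $\cO(-1)$ restricts to the line bundle of the standard character. The powers of its Chern class are nonzero in $H^*(B\mu_p;\F_p)$. By Step 1, $c_1(\cO(1))^p$ is nonzero modulo $p$ on $W/\mu_p$.

For a morphism $\pi$ of smooth projective varieties and a compact semialgebraic subset $B$ of the target, Alexander duality gives $\pi^!:H_*(B)\to H_*(\pi^{-1}B)$. It is compatible with enlarging $B$, and $\pi_*\pi^!=\mathrm{id}$ if $\pi$ is birational. Apply this to $\kappa$ and $R=\kappa^{-1}(W/\mu_p)$. We obtain
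\[
\delta\in H_{2p}(R;\F_p)\quad\text{with}\quad\langle\psi_0^p,\delta\rangle=1 .
\]
By Theorem \ref{q_keel}, there is $\Gamma\in A_{p-1}(\M_E)$ with $\cl(\Gamma)\equiv\psi_0\cap\delta$ modulo $p$.

The coefficients $a_U$ of $\varphi_0$ vanish unless $|U|\geq pm$, and their sum is $1$. For a curve in $R$, each branch of the component carrying $0$ has at most $2m-2<pm$ markings. So (\ref{e_psi}) gives $h_U|_R=\psi_0|_R$ whenever $a_U\neq0$. Therefore $c_{\varphi_0}(\Gamma)\equiv\langle\psi_0^p,\delta\rangle=1$.

\medskip
{\bf Step 3.} Let $\pi:\M_{E\cup x}\to\M_E$ forget $x$, and put $\alpha=f_*\pi^*\Gamma$. The pullback of a stratum is the sum over all ways of attaching $x$ to a vertex. Lemma \ref{l_form} then gives $c_0(\alpha)=c_{\varphi_0}(\Gamma)\equiv1$. Since $e\circ f$ factors through $\pi$, we have $e_*\alpha=0$.

Let $C=R\times_{Y_0}Y_1$ be the contracted family over $R$, and regard $R\subset C$ as the section $0$. For a curve in $R$, the component carrying $0$ lies in $Z_{\deg}$. So do all components of its branches with fewer than $m$ markings. A point of $C\setminus R$ therefore comes from exactly one of the $p$ branches over $\mu_p$.

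Among the $p$ lifts to $W$ of the image of the curve under $\kappa$, choose the one which places this branch over $1$. This choice is continuous on the preimage of $C\setminus R$ in $\pi^{-1}R$. It is thus continuous on $C\setminus R$, because $\pi^{-1}R\to C$ is a quotient map. Hence the pullback of $\psi_0$ from $R$ vanishes on $C\setminus R$.

Let $\delta'\in H_{2p+2}(C;\F_p)$ be the image of $\pi^!\delta$. Modulo $p$, the class $\cl(\alpha)$ is the image of $\psi_0\cap\delta'$. The latter vanishes in $H^{\BM}_{2p}(C\setminus R;\F_p)$, so it comes from the section $R$. As $e$ fixes the image of this section, $\cl(\alpha)\equiv e_*\cl(\alpha)=0$ modulo $p$.
\end{proof}

\subsection{Additivity}

Let $\Delta,i_1,i_2:Y_1\to Y_2$ send $x$ to $(x,x)$, $(x,0)$ and $(0,x)$ respectively. Let $e_j:Y_2\to Y_2$ move $x_j$ to the marking $0$. These are commuting idempotents. Put $\theta=(1-e_{1*})(1-e_{2*})$.

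\begin{lem}
\label{l_add}
There are $\beta\in H_{2p}(Y_1)\otimes\Z_p$ and $\eta\in A_p(Y_2)\otimes\Z_p$ such that
\[
p\beta=\cl(\alpha),\qquad \Delta_*\beta-i_{1*}\beta-i_{2*}\beta=\cl(\theta\eta).
\]
\end{lem}

\begin{proof}
Choose a Galois element $g$ such that $\chi(g)$ generates $\F_p^\times$. For a $\Z_p[g]$-module $H$ which is finitely generated over $\Z_p$, let $H^{(1)}$ be its localization at $(p,g-\chi(g))$. This is a direct summand, and an exact functor of $H$. It retains the weights congruent to $1$ modulo $p-1$.

The class $\cl(\alpha)$ has weight $p$. So we can solve $p\beta=\cl(\alpha)$ with $\beta$ in this summand. After replacing $\beta$ by $\beta-e_*\beta$, we also have $e_*\beta=0$. Then $\Delta_*\beta-i_{1*}\beta-i_{2*}\beta=\theta\Delta_*\beta$.

Let $V=Y_2\setminus(i_1Y_1\cup i_2Y_1)$. A curve of $Y_0$ minus its marking $0$ is a disjoint union of affine lines: remove from each component its point nearest to $0$. So the part of $V$ over a stratum $S\subset Y_0$ has a closed filtration with pieces $S\times\A^2$. If $\dim S=d$, then $H^{\BM}_{2p}(S\times\A^2)$ vanishes unless $p-2\leq d\leq2p-4$, and it has weight $2p-2-d$. This weight lies between $2$ and $p$, so it is retained only for $d=p-2$. Thus the restriction of $\Delta_*\beta$ to $V$ comes from a closed subset of dimension at most $p$, and it is algebraic.

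We conclude that $\Delta_*\beta=\cl(\eta)+\nu$, where $\nu$ comes from $i_1Y_1\cup i_2Y_1$. These two subspaces meet in their common retract $Y_0$. By Mayer--Vietoris, $\nu$ is the sum of a class fixed by $e_{1*}$ and a class fixed by $e_{2*}$. Hence $\theta\nu=0$.
\end{proof}

\subsection{A family of sets with torsion}

To turn divisibility into a kernel, we will replace $x$ by sets of markings whose additivity relations have torsion.

\begin{lem}
\label{l_sets}
For each $N\geq2$ there are a finite set $G$, a family $\cO\ni\emptyset$ of subsets closed under disjoint unions, a function $u:\cO\to\Z/N$, and a formal integer combination $t=\sum t_B[B]$ of nonempty members of $\cO$, such that:
\begin{enumerate}
\item $u$ is additive on disjoint unions, and $\sum t_Bu(B)=1$;
\item $Nt$ is an integer combination of elements $[B\sqcup B']-[B]-[B']$ with $B,B'\in\cO$ nonempty;
\item for each $\Omega\supset G\sqcup\{0\}$, the set $Z_\cO$ of partitions whose children all meet $G$ in members of $\cO$ is a polarized assignment.
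\end{enumerate}
\end{lem}

\begin{proof}
Divide $13N$ indices into groups $I_1,\dots,I_{13}$ of size $N$. Let $G$ be the set of partial permutation matrices on these indices whose nonzero rows form a union of groups, and likewise for the columns. Let $\Lambda\subset\Z^G$ consist of the functions $M\mapsto\langle\Phi,M\rangle=\sum\Phi_{ij}M_{ij}$, for integer matrices $\Phi$. Put $\cO=\{B:1_B\in\Lambda\}$.

The set $B_{ij}=\{M:M_{ij}=1\}$ lies in $\cO$. Let $R_a$, respectively $C_a$, be the set of $M$ whose rows, respectively columns, in $I_a$ are nonzero. Then $R_a=\bigsqcup_jB_{ij}$ for every $i\in I_a$, and $C_a=\bigsqcup_iB_{ij}$ for every $j\in I_a$. Put $t=\sum_a[R_a]-\sum_a[C_a]$. Summing these decompositions over all rows and all columns proves (2).

(1) Let $Q_a$ be the matrix whose only nonzero entries are ones filling one column of the block $I_a\times I_a$. Let $a\neq a'$ and $J=I_a\cup I_{a'}$. We claim that, modulo $N$, the matrix $Q_a-Q_{a'}$ is a combination of elements of $G$ supported in $J\times J$. Indeed, subtract a permutation matrix on $I_a\times I_a$ and add one on $I_{a'}\times I_a$. All row and column sums then vanish modulo $N$. Such a matrix is a combination of $2\times2$ patterns $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, each of which is a difference of two permutation matrices on $J$.

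It follows that, for $1_B=\langle\Phi,\cdot\rangle$, the number
\[
u_a(B)=\langle\Phi,Q_1-Q_a\rangle\in\Z/N
\]
depends only on $B$, and is additive in $B$.

If $B$ contains a matrix $M_0$ of rank at most $2N$, fix one and discard the at most four groups met by its rows or columns. Otherwise discard none. Let $a,a'$ be remaining groups, and let $M\in G$ be supported in $J\times J$. Then $M\notin B$: otherwise $M_0$ exists, $M_0+M\in G$, and $1_B(M_0+M)=2$. By the claim, $u_a(B)=u_{a'}(B)$.

So at least nine of the thirteen numbers $u_a(B)$ agree, and we let $u(B)$ be their common value. Some index $a$ computes $u$ for all three of $B$, $B'$ and $B\sqcup B'$, so $u$ is additive. Taking for $\Phi$ a row or a column of ones gives $u(R_1)=1$, $u(R_a)=0$ for $a>1$, and $u(C_a)=0$.

(3) The zero matrix lies in no member of $\cO$, so $Z_\cO$ omits the partition into singletons. Given $P\notin Z_\cO$, we find $\lambda$ with $Z_\cO\subset Z_\lambda$ and $P\notin Z_\lambda$.

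Choose a character $\xi:\Z^G/\Lambda\to\Q/\Z$ which is nonzero on $1_{A\cap G}$ for some child $A$ of $P$. Regard $\xi$ as a function on $\Omega$ which vanishes outside $G\cup\{0\}$ and has total zero. Its sum over any block of a partition in $Z_\cO$ is zero. There is a second block $A'$ of $P$ with $\xi(A')\neq0$. Changing the sign of $\xi$ if necessary, we get $\fr\xi(A)+\fr\xi(A')\geq1$.

Pick $y$ in a third block of $P$, and put $\lambda=\fr(\xi+\varepsilon-n\varepsilon1_{\{y\}})$ for a small rational $\varepsilon>0$. A partition lies in $Z_\lambda$ exactly when the sum of $\fr\xi$ over its blocks not containing $y$ is less than $1$. This holds on $Z_\cO$ and fails for $P$. The failure also shows that $\lambda(\Omega)\geq2$.
\end{proof}

For any set $A$ of markings, we write $u(A)=u(A\cap G)$ if $A\cap G\in\cO$, and $u(A)=0$ otherwise.

\section{Homology groups of $X_Z$}
\label{s_main}

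\subsection{The range $i<2p$}

Let $w_j$ be the largest integer $w$ such that $a^j\equiv1\pmod w$ for all $a$ prime to $w$. Thus $w_1=2$ and $w_2=24$, and $p$ divides $w_j$ exactly when $p-1$ divides $j$.

\begin{thm}
\label{thm_hom}
Let $X$ be any modular compactification of $M_{0,n}$.
\begin{enumerate}
\item $A_k(X)=E^2_{k,k}$. That is, $A_k(X)$ is generated by the closures of the strata, subject only to the WDVV relations.
\item For every prime $p$ and every $i<2p$,
\begin{equation}
\label{e_sum}
H_i(X)\otimes\Z_p\;\cong\bigoplus_{d+q=i}E^2_{d,q}\otimes\Z_p .
\end{equation}
For $i=2k$, the cycle map is the inclusion of the summand $d=q=k$.
\item For all $k$, the kernel of $\cl:A_k(X)\to H_{2k}(X)$ is finite and is killed by $w_1\cdots w_{k-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{q_keel} and Lemma \ref{l_chow}, $A_k(X)$ is the free group on the strata of $\M_\Omega$ modulo the WDVV relations and the contracted strata. Pushforward to $E^2_{k,k}$ kills both. It is inverse to the natural map $E^2_{k,k}\to A_k(X)$.

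(3) The differential $d^r$ raises the weight by $r-1$ and commutes with the Galois action. For $r\geq2$ it is therefore killed, at each prime, by all $\chi(g)^{r-1}-1$. So it is killed by $w_{r-1}$. The cycle map is the edge map $E^2_{k,k}\to E^\infty_{k,k}\subset H_{2k}(X)$. By Lemma \ref{l_zero}, only $d^2,\dots,d^k$ contribute to its kernel.

(2) After tensoring with $\Z_p$, a nonzero $d^r$ with $r\geq2$ starts in weight at least $1$ and raises the weight by a multiple of $p-1$. It thus ends in weight at least $p$, and so in total degree at least $2p$. Hence $E^2=E^\infty$ at $p$ in total degree $i<2p$. For $0<i<2p$ the weights lie between $1$ and $p-1$. If $\chi(g)$ generates $\F_p^\times$, its powers with these exponents are distinct modulo $p$. So the action of $g$ splits the filtration.
\end{proof}

\begin{rem}
If $X$ is a smooth variety, then $f_*f^*=\mathrm{id}$. By Theorem \ref{q_keel}, the odd homology vanishes and the cycle map is an isomorphism (see also \cite{new}). For Hassett spaces, part (1) then gives back the main theorem of \cite{cey}.
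\end{rem}

\subsection{Optimality of the range}

\begin{thm}
\label{thm_ker}
Let $p$ be a prime, let $k\geq p$, and put $b=\max\big(1,\lfloor(k-1)/p\rfloor\big)$. There is an extremal assignment $Z$ such that $X_Z$ is projective and the kernel of
\[
\cl:A_k(X_Z)\to H_{2k}(X_Z)
\]
contains an element of order $p^b$.
\end{thm}

\begin{proof}
Multiplication by $[\PP^1]$ embeds the kernel for $X$ in dimension $k$ into the kernel for $X\times\PP^1$ in dimension $k+1$. By Lemma \ref{l_prod}, we may work on products of spaces $X_Z$ with $Z$ polarized. So it is enough to find an element of order $p$ for $k=p$, and one of order $p^b$ for $k=bp+1$.

\medskip
{\bf Step 1: $k=p$.} Apply Lemma \ref{l_sets} with $N=p$. Put $\Omega=E\sqcup G$, $Z=Z_{\deg}\cap Z_\cO$ and $X=X_Z$. Lemma \ref{l_desc} gives a form $c=c_{u\varphi_0}:A_p(X)\to\Z/p$.

Let $B\in\cO$ be nonempty. To a curve of $\M_{E\cup x}$ attach two fixed trivalent trees of lines. One is attached at $x$ and carries $B$. The other is attached at $0$ and carries $\{0\}\cup(G\setminus B)$. A tree with one marking just means relabeling the point. This sends vertices of $Z_{\deg}$ to vertices of $Z$, so it descends to $j_B:Y_1\to X$. For disjoint nonempty $B,B'\in\cO$, we define $j_{B,B'}:Y_2\to X$ in the same way.

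Other choices of the attached curves give homotopic maps. Thus the composites of $j_{B,B'}$ with $\Delta$, $i_1$ and $i_2$ are homotopic to $j_{B\sqcup B'}$, $j_B$ and $j_{B'}$.

Let $\pi_l:Y_2\to Y_1$ retain $x_l$. Evaluating on strata by Lemma \ref{l_form}, we find
\[
c\circ j_{B*}=u(B)\,c_0,\qquad
c\circ(j_{B,B'})_*=u(B)\,c_0\circ\pi_{1*}+u(B')\,c_0\circ\pi_{2*}.
\]
Since $\pi_1e_2=\pi_1$ and $\pi_2e_1=\pi_2$, the second form vanishes on the image of $\theta$.

Tensor all groups with $\Z_p$ and put $\beta_B=j_{B*}\beta$. By Lemma \ref{l_add},
\[
\beta_{B\sqcup B'}-\beta_B-\beta_{B'}\in\cl(\ker c).
\]
Consider $z=\sum t_B\,j_{B*}\alpha$. Lemma \ref{l_sets}(2) gives
\[
\cl(z)=p\sum t_B\beta_B\in\cl(\ker c).
\]
On the other hand, $c(z)=c_0(\alpha)\sum t_Bu(B)=1$. So $c$ is nonzero on $(\ker\cl)\otimes\Z_p$. The kernel is finite by Theorem \ref{thm_hom}, and hence it contains an element of order $p$.

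\medskip
{\bf Step 2: $k=bp+1$.} Apply Lemma \ref{l_sets} with $N=p^b$, and let $X'=X_{Z_\cO}$ for $\Omega=G\sqcup\{x,0\}$. By Lemma \ref{l_form}, the function $A\mapsto|A\cap\{x\}|\,u(A)$ gives a form $c':A_1(X')\to\Z/N$.

For disjoint nonempty $B,B'\subset G$, let $L(B,B')\in A_1(\M_\Omega)$ be the class of a stratum whose four-valent vertex has children $B,B',\{x\}$. For $B=\{y_1,\dots,y_r\}$ put
\[
L(B)=\sum_{l=2}^rL(\{y_1,\dots,y_{l-1}\},\{y_l\}).
\]
For any function $\varphi$, write $\varphi'(B)=\varphi(B\cup x)-\varphi(B)-\varphi(\{x\})+\varphi(\emptyset)$. Lemma \ref{l_form} gives
\begin{align*}
c_\varphi(L(B,B'))&=\varphi'(B\sqcup B')-\varphi'(B)-\varphi'(B'),\\
c_\varphi(L(B))&=\varphi'(B)-\sum_{y\in B}\varphi'(\{y\}).
\end{align*}
The $h_U$ generate the Picard group, so the integer-valued forms $c_\varphi$ separate the elements of $A_1(\M_\Omega)$. Hence $L(B\sqcup B')-L(B)-L(B')=L(B,B')$.

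The curve $L(B,B')$ is contracted if $B,B'\in\cO$. Therefore $\tau=\sum t_Bf_*L(B)$ satisfies $N\tau=0$. Lemma \ref{l_sets}(2) also implies $\sum t_B1_B=0$, so $c'(\tau)=\sum t_Bu(B)=1$.

Now take the class $\alpha^{\times b}\times\tau$ on $Y_1^b\times X'$. It is killed by $N$. Its homology class is zero, because $\cl(\alpha^{\times b})$ is divisible by $N$. By Lemma \ref{l_chow}, the form $c_0^{\otimes b}\otimes c'$ is defined on the Chow group of the product. Its value on our class is $c_0(\alpha)^b$, which is a unit modulo $N$. So the order of the class is exactly $N$.
\end{proof}

\begin{cor}
For a prime $p$ and an integer $k\geq0$, each of the following statements holds for all modular compactifications $X$ if and only if $p>k$.
\begin{enumerate}
\item The cycle map $A_k(X)\otimes\Z_p\to H_{2k}(X)\otimes\Z_p$ is injective.
\item There is an isomorphism (\ref{e_sum}) for $i=2k$.
\item A class in $H_{2k}(X)\otimes\Z_p$ which becomes algebraic after multiplication by a power of $p$ is algebraic modulo torsion.
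\end{enumerate}
The same is true if only projective $X$ are considered.
\end{cor}

\begin{proof}
For $p>k$, all three follow from Theorem \ref{thm_hom}. Let $p\leq k$. Then (1) fails by Theorem \ref{thm_ker}.

The same example violates (2). The differentials $d^r$ with $r\geq2$ have finite image, so passing to a later page never increases the order of the $p$-primary torsion. At the position $(k,k)$ this order drops. Thus the left side of (\ref{e_sum}) has less torsion than the right side.

For (3), write $\cl(\alpha)=p\beta$ on $Y_1$. If $\beta=\cl(z)$ modulo torsion, then $\alpha-pz$ is torsion by Theorem \ref{thm_hom}(3). This gives $c_0(\alpha)=p\,c_0(z)$, contrary to Proposition \ref{p_div}. For $k>p$, multiply by $(\PP^1)^{k-p}$ and use Lemma \ref{l_prod}.
\end{proof}

\begin{rem}
The space $Y_1$ has $2(p+1)^2$ markings; the examples of Theorem \ref{thm_ker} have many more. Theorems \ref{thm_hom} and \ref{thm_ker} determine exactly which primes occur in the kernel in each dimension. For $p\leq k\leq2p-2$ they also show that the largest $p$-power order of an element is $p$. For larger $k$ the upper and lower bounds on this order differ, and we do not determine its exact value.
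\end{rem}

\end{document}
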